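\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[scale=0.75]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tX}{\mathbf{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MA}{\mathrm{MA}_{\mathrm{poly}}}
\newcommand{\PCreg}{\mathrm{PC}^{\mathrm{reg}}}
\DeclareMathOperator{\PA}{PA}
\DeclareMathOperator{\PC}{PC}
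\DeclareMathOperator{\PAPC}{PAPC}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The polyhedral Monge--Amp\`ere equation]{A short solution of the Monge--Amp\`ere equation on balanced polyhedral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botero, Mazzon and Pille-Schneider solved the Monge--Amp\`ere equation on balanced polyhedral spaces with the regularity and orthogonality properties. We give a short, self-contained proof of their theorem. A Harnack inequality provides compactness, and a cut-off operation confines the variational problem to bounded potentials. The proof also shows that every maximizer is regularizable, with no strict convexity assumption.

A separate example shows that, without the regularity property, the space of plurisubharmonic functions modulo constants need not be compact.
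\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The variational method solves a Monge--Amp\`ere equation by maximizing a concave functional. It goes back to Alexandrov, and was carried out in complex geometry in \cite{BBGZ} and in non-archimedean geometry in \cite{BFJ}. Botero, Mazzon and Pille-Schneider \cite{BMP} transferred it, with much of the surrounding pluripotential theory, to \emph{balanced polyhedral spaces}.

The goal of this paper is a simpler proof of their existence theorem \cite[Theorem 1.3]{BMP}, which is Theorem \ref{th:C} below. We also prove its two ingredients, a compactness statement and the construction of the Monge--Amp\`ere operator. No result of \cite{BMP} is used. Besides textbook convexity and analysis, we need only the formal properties of the tropical intersection product recalled in Section \ref{sec:inter}.

\subsection{Convex functions and compactness}
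Let $\tX\subseteq\R^n$ be a connected balanced polyhedral space of dimension $d\geq1$, and let $\gamma$ be a piecewise affine, polyhedrally convex ($\PAPC$) function on $\tX$. Let $\cH=\PAPC(\tX,\gamma)$ be the set of $\PAPC$ functions of the form $\gamma+O(1)$. Its closure for uniform convergence is the space $\PCreg(\tX,\gamma)$ of \emph{regularizable} functions. The real-valued limits of decreasing sequences in $\cH$ form the space $\PSH(\tX,\gamma)$. The pair $(\tX,\gamma)$ has the \emph{regularity property} if the convex envelope of every piecewise affine function $\gamma+O(1)$ is regularizable.

\begin{theorem}[Proposition \ref{prop:comp} and Corollary \ref{cor:comp}]\label{th:A}
The polyhedrally convex functions $\phi$ with $\sup_\tX(\phi-\gamma)=0$ form a compact set for locally uniform convergence. If $(\tX,\gamma)$ has the regularity property, then $\PSH(\tX,\gamma)/\R$ is compact.
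\end{theorem}

In \cite[Theorem 1.1]{BMP} the second assertion is stated without the regularity property. In that generality it is false, because a limit of functions in $\cH$ may lie outside $\PSH(\tX,\gamma)$. We show this in Section \ref{sec:example}, which is not used elsewhere. The existence theorem assumes regularity and is not affected.

\subsection{The Monge--Amp\`ere operator}
For $\phi_1,\dots,\phi_d\in\cH$, the zero-cycle $\phi_1\cdots\phi_d\cdot[\tX]$ is a positive atomic measure $\MA(\phi_1,\dots,\phi_d)$. Its mass depends only on $\gamma$ and is denoted $\deg(\gamma)$. We write $\MA(\phi)=\MA(\phi,\dots,\phi)$. In the next two theorems $\gamma$ is \emph{positive at infinity}: it has positive slope in every unbounded direction of each face on which it is affine. Equivalently, $\gamma(x)\geq a|x|-b$ on $\tX$ for some $a,b>0$.

\begin{theorem}[Theorem \ref{thm:MA}]\label{th:B}
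The operator $\MA$ extends uniquely to a continuous map from $\PCreg(\tX,\gamma)^d$ to the positive Radon measures of mass $\deg(\gamma)$ on $\tX$.
\end{theorem}

\subsection{The Monge--Amp\`ere equation}
Let $E$ be the energy functional (Section \ref{sec:energy}) and put $F_\mu(\phi)=E(\phi)-\int\phi\,\mu$. The \emph{orthogonality property} asks that the Monge--Amp\`ere measure of an envelope be carried by its contact set (Definition \ref{def:ortho}).

\begin{theorem}[Theorem \ref{thm:main}]\label{th:C}
Let $(\tX,\gamma)$ satisfy regularity and orthogonality, and let $\mu$ be a positive Radon measure on $\tX$ with compact support and mass $\deg(\gamma)$. Then $F_\mu$ attains its maximum on $\PSH(\tX,\gamma)$. Every maximizer $\phi$ belongs to $\PCreg(\tX,\gamma)$ and satisfies $\MA(\phi)=\mu$.
\end{theorem}

In \cite{BMP} the conclusion $\phi\in\PCreg(\tX,\gamma)$ is obtained only for strictly convex $\gamma$. Connectedness is implicit there, and Remark \ref{rem:disconnected} treats disconnected spaces.

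The proof rests on one operation. Let $\phi\leq\gamma$, and let $\chi$ be a compactly supported cut-off function equal to $1$ on $\supp\mu$. We replace $\phi$ by the convex envelope $\phi^\chi$ of $\gamma+\chi(\phi-\gamma)$. This function is regularizable and satisfies $F_\mu(\phi^\chi)\geq F_\mu(\phi)$. Moreover, $\phi\mapsto\phi^\chi$ turns locally uniform convergence into uniform convergence. Hence we only ever use $\MA$ on regularizable functions, and only its continuity under uniform limits.

\subsection{Relation to earlier work}
The proof in \cite{BMP} follows \cite{BFJ}. It uses Lipschitz bounds obtained by induction over faces, toric compactifications of $\tX$, Monge--Amp\`ere measures of unbounded potentials of finite energy, the comparison principle, the differentiability of the energy of envelopes, capacities, and the domination principle. None of these is needed here. Amini, Piquerez and Wu \cite{APW} independently develop the variational method on compact tropical varieties with a K\"ahler form, where they also prove regularity and uniqueness, and show that solvability is equivalent to orthogonality. They too extend the energy upper semicontinuously to a compact space of singular potentials, and afterwards prove that the maximizer is continuous.

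Several of our steps adapt known arguments. Lemma \ref{lem:harnack} adapts the usual proof that convex functions are locally Lipschitz \cite[\S10]{Roc}; on balanced polyhedral spaces, local Lipschitz estimates are due to Botero, Burgos Gil and Sombra \cite[\S6]{BBS}. Strictly positive cycles, and the elementary identities \eqref{eq:sup} and \eqref{eq:parts}, already play a role in \cite{BMP}. We construct $\MA$ from a Chern--Levine--Nirenberg inequality, as in Bedford--Taylor theory and in \cite{APW}, and Proposition \ref{prop:energy} is the standard concavity computation. Step 2 in the proof of Theorem \ref{thm:main} is the argument of Lu and Nguyen \cite[\S6]{LN} for differentiating the energy of an envelope, applied directly at a maximizer; see \cite{BJ} for an axiomatic treatment of orthogonality. The convex combination in Step 3 is borrowed from the capacity estimate \cite[Lemma 8.3]{BFJ}. The simplification comes from the Harnack form of the local estimate, from the cut-off $\phi^\chi$, and from proving regularizability by applying the equation to a second maximizer.

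\section{Preliminaries on polyhedral spaces}

Polyhedral complexes are finite and defined over $\Q$. We write $|\cdot|$ for the Euclidean norm on $\R^n$, and $\|\cdot\|$ for the supremum norm of functions on $\tX$.

\subsection{Cycles and intersection product}\label{sec:inter}
Let $\tX\subseteq\R^n$ be the support of a polyhedral complex $\Pi$ of pure dimension $d\geq1$. Any such $\Pi$ is a \emph{polyhedral structure} on $\tX$. For a face $\sigma$, let $N_\sigma$ be the lattice of integral vectors parallel to $\sigma$. If $\tau$ is a facet of $\sigma$, let $n_{\sigma/\tau}\in N_\sigma$ represent the generator of $N_\sigma/N_\tau$ that points into $\sigma$. A \emph{$k$-cycle} is a rational weight $c$ on the $k$-faces such that $\sum_{\sigma\succ\tau}c(\sigma)n_{\sigma/\tau}$ is parallel to $\tau$ for every $(k-1)$-face $\tau$. Cycles are identified under refinement. The space $\tX$ is \emph{balanced} if it is equipped with a $d$-cycle $[\tX]$ whose weights are all strictly positive, as we assume from now on.

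A function on $\tX$ is \emph{piecewise affine} if it is affine, with rational coefficients, on each face of some polyhedral structure. These functions form a $\Q$-vector space $\PA(\tX)$, and $\PA_b(\tX)$ is the subspace of bounded ones. If $f$ is affine on each face $\sigma$, with linear part $f_\sigma$, and $c$ is a $k$-cycle, put
\begin{equation}\label{eq:product}
(f\cdot c)(\tau)=\sum_{\sigma\succ\tau}c(\sigma)f_\sigma(n_{\sigma/\tau})-f_\tau\Big(\sum_{\sigma\succ\tau}c(\sigma)n_{\sigma/\tau}\Big).
\end{equation}
We use the following facts from \cite[\S3 and \S6, in particular Proposition 3.7]{AR}: $f\cdot c$ is a $(k-1)$-cycle, the product is bilinear and compatible with refinement, and $f\cdot(g\cdot c)=g\cdot(f\cdot c)$. Formula \eqref{eq:product} shows that the product is local on $\tX$.

\subsection{Polyhedral convexity}

\begin{defi}[\cite{BBS,BMP}]\label{def:PC}
A function $\phi\colon\tX\to\R$ is \emph{polyhedrally convex} ($\PC$) if $\phi(x)\leq\sum\alpha_i\phi(x_i)$ for every convex combination $x=\sum\alpha_ix_i$ such that, in some polyhedral structure, each $x_i$ lies in a face containing $x$. It is $\PAPC$ if it is also piecewise affine.
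\end{defi}

(In \cite{BMP} the $x_i$ are rational and $\PC$ functions are continuous. This gives the same inequalities by density, since the constraints on $(\alpha_i,\alpha_ix_i)$ are linear over $\Q$.) Restrictions of convex functions on $\R^n$ are $\PC$, and $\PC$ functions are convex on faces. The class is stable under maxima, non-negative linear combinations and pointwise limits.

Call $w$ \emph{tangent} at $x$ if $x+\eps w\in\tX$ for all small $\eps>0$, and write $D_xf(w)$ for the one-sided derivative. A function $f\in\PA(\tX)$ is $\PC$ if and only if, at every $x$,
\begin{equation}\label{eq:local}
\sum_iD_xf(w_i)\geq0\quad\text{for all tangent vectors $w_i$ with }\sum_iw_i=0.
\end{equation}
For necessity, apply the definition to the points $x+\eps w_i$. Conversely, \eqref{eq:local} makes $f$ convex on every segment in $\tX$. Thus $f(x_i)-f(x)\geq D_xf(x_i-x)$, and we take $w_i=\alpha_i(x_i-x)$.

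In particular, polyhedral convexity is a local condition on $\PA(\tX)$. If $c\geq0$, then \eqref{eq:product} is a sum of the form \eqref{eq:local} at a relative interior point of $\tau$. Hence
\begin{equation}\label{eq:pos}
f\cdot c\geq0\quad\text{if $f$ is $\PAPC$ and $c\geq0$.}
\end{equation}
The next lemma uses the hyperplane arrangement familiar from the toric Chow lemma.

\begin{lemma}\label{lem:strict}
For every rational point $p\in\tX$ there are a polyhedral structure $\Pi$ with vertex $p$ and a $\PAPC$ function $f$, affine on its faces, such that $f^{d-k}\cdot[\tX]$ has strictly positive weight on every $k$-face of $\Pi$, for $0\leq k\leq d$.
\end{lemma}

\begin{proof}
Take rational affine functions $\ell_1,\dots,\ell_m$ that include the coordinates of $x-p$ and the defining functions of all faces of a structure carrying $[\tX]$. Let $\Pi$ consist of the cells of the arrangement $\{\ell_j=0\}$ contained in $\tX$, and put $f=\sum|\ell_j|$. Let $c$ be a $k$-cycle that is strictly positive on all $k$-faces, where $1\leq k\leq d$. Any $(k-1)$-face $\tau$ is a facet of some $\sigma\in\Pi$, and some $\ell_j$ vanishes on $\tau$ but not on $\sigma$. By \eqref{eq:pos} and \eqref{eq:product},
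\[
(f\cdot c)(\tau)\geq(|\ell_j|\cdot c)(\tau)\geq c(\sigma)\,|(\ell_j)_\sigma(n_{\sigma/\tau})|>0 .
\]
Start from $c=[\tX]$ and iterate.
\end{proof}

Let $\cD\subseteq\PA_b(\tX)$ be the set of bounded differences of $\PAPC$ functions.

\begin{lemma}\label{lem:dense}
Every continuous function with compact support on $\tX$ is a uniform limit of functions in $\cD$.
\end{lemma}

\begin{proof}
Since $\max(a-b,0)=\max(a,b)-b$, the elements of $\cD$ that are constant outside a compact set form a $\Q$-vector lattice. It contains $1$ and the functions $\max(r-\max_i|x_i-p_i|,0)$ for rational $p$ and $r$, which separate the points of the one-point compactification of $\tX$. Apply the lattice form of the Stone--Weierstrass theorem.
\end{proof}

\section{Spaces of convex functions}

From now on $\tX$ is connected and $\gamma$ is $\PAPC$. The spaces $\cH$, $\PCreg(\tX,\gamma)$ and $\PSH(\tX,\gamma)$ are those of the introduction. Every $\phi\in\PSH(\tX,\gamma)$ is $\PC$, and $\phi-\gamma$ is bounded above.

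\begin{rem}\label{rem:decr}
If $(\psi_k)$ is a decreasing sequence in $\PCreg(\tX,\gamma)$, choose $h_k\in\cH$ with $\psi_k+2^{-k}\leq h_k\leq\psi_k+2^{1-k}$. Then $(h_k)$ decreases, so $\lim\psi_k$ lies in $\PSH(\tX,\gamma)$ if it is real-valued. In particular, every regularizable function is a decreasing uniform limit of functions in $\cH$, and $\PSH(\tX,\gamma)$ is stable under adding real constants.
\end{rem}

\subsection{A Harnack inequality}

\begin{lemma}\label{lem:harnack}
For every $x\in\tX$ there is $\delta>0$ with the following property. If $\phi$ is $\PC$ and $\phi\leq M$ at all points within distance $1$ of $x$, then
\[
|\phi(y)-\phi(x)|\leq\frac{|y-x|}{\delta}\,\big(M-\phi(x)\big)\qquad\text{for all $y\in\tX$ with $|y-x|\leq\delta$.}
\]
\end{lemma}

\begin{proof}
Let $T$ be the set of tangent vectors at $x$, and $W$ its linear span. As $T$ is constant along the relative interior of a face, it is also the set of tangent vectors at a rational point $p$. For the structure of Lemma \ref{lem:strict}, the edge directions $n_{e/p}$ lie in $T$ and span $W$. They satisfy $\sum_ec(e)n_{e/p}=0$, where $c=f^{d-1}\cdot[\tX]$ has strictly positive weights. So their convex hull is a neighbourhood of $0$ in $W$.

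Fix a polyhedral structure, and take $0<r\leq1$ so small that the points of $\tX$ within distance $r$ of $x$ lie in faces containing $x$ and form the set $S=\{x+w: w\in T,\ |w|\leq r\}$. By the above, there is $0<\delta\leq r$ such that the convex hull of $S$ contains $x+w$ for all $w\in W$ with $|w|\leq\delta$.

Write $y=x+tw$ with $w\in T$, $|w|=\delta$ and $0\leq t\leq1$. Then
\[
y=(1-t)x+t(x+w),\qquad (1+t)x=y+t(x-w).
\]
Here $x+w\in S$, and $x-w$ is a convex combination of points of $S$. Definition \ref{def:PC} gives $\phi(y)\leq(1-t)\phi(x)+tM$ and $(1+t)\phi(x)\leq\phi(y)+tM$, which are the two required bounds.
\end{proof}

In particular, a $\PC$ function $\phi$ with $\phi-\gamma$ bounded above is continuous. Take a structure on whose faces $\gamma$ is affine, write each face as the sum of a polytope and a cone, and let $Q$ be the union of these polytopes. A convex function on $[0,\infty)$ that is bounded above is non-increasing. Hence, for all such $\phi$,
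\begin{equation}\label{eq:sup}
\sup_\tX(\phi-\gamma)=\max_Q(\phi-\gamma).
\end{equation}

\begin{prop}\label{prop:comp}
The set of $\PC$ functions $\phi$ with $\sup_\tX(\phi-\gamma)=0$ is compact for locally uniform convergence.
\end{prop}

\begin{proof}
Let $(\phi_j)$ be a sequence in this set. At any $x\in\tX$, Lemma \ref{lem:harnack} applies to all $\phi_j$ with the same $M$, and gives
\[
\tfrac12\big(M-\phi_j(x)\big)\leq M-\phi_j(y)\leq\tfrac32\big(M-\phi_j(x)\big)\qquad\text{for }|y-x|\leq\delta/2.
\]
So the set $B$ of points where $(\phi_j)$ is bounded is open and has open complement. By \eqref{eq:sup} there are $y_j\in Q$ with $\phi_j(y_j)=\gamma(y_j)$. After passing to a subsequence, the $y_j$ converge, and the inequality above shows that their limit lies in $B$. Thus $B=\tX$. Now Lemma \ref{lem:harnack} gives equicontinuity at every point, and the Arzel\`a--Ascoli theorem gives a locally uniformly convergent subsequence. Its limit is $\PC$, and is normalized by \eqref{eq:sup}.
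\end{proof}

\subsection{Envelopes and cut-off}
For a bounded continuous function $u$ on $\tX$, let
\[
P_\gamma(u)=\sup\{\psi:\ \psi\text{ is }\PC,\ \psi\leq\gamma+u\}.
\]
Then $\gamma+\inf u\leq P_\gamma(u)\leq\gamma+u$. Since $P_\gamma$ is monotone and commutes with adding constants,
\begin{equation}\label{eq:lip}
\|P_\gamma(u)-P_\gamma(v)\|\leq\|u-v\|.
\end{equation}

\begin{defi}[{\cite[\S6.1]{BMP}}]
The pair $(\tX,\gamma)$ has the \emph{regularity property} if $P_\gamma(u)\in\PCreg(\tX,\gamma)$ for every $u\in\PA_b(\tX)$.
\end{defi}

A \emph{cut-off} for a compact set $L\subset\tX$ is a continuous function $\chi\colon\tX\to[0,1]$ with compact support that equals $1$ on $L$. For a $\PC$ function $\phi\leq\gamma$, we put
\[
\phi^\chi=P_\gamma\big(\chi\,(\phi-\gamma)\big).
\]

\begin{lemma}\label{lem:cut}
Assume regularity. Let $\chi$ be a cut-off for $L$, and let $\phi,\psi\leq\gamma$ be $\PC$. Then
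\begin{enumerate}
\item $\phi^\chi\in\PCreg(\tX,\gamma)$;
\item $\phi^\chi\geq\phi$, with equality on $L$;
\item $\|\phi^\chi-\psi^\chi\|\leq\max_{\supp\chi}|\phi-\psi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dense}, $\chi(\phi-\gamma)$ is a uniform limit of functions in $\PA_b(\tX)$. So (1) follows from regularity and \eqref{eq:lip}. As $\phi\leq\gamma+\chi(\phi-\gamma)$, we have $\phi\leq\phi^\chi\leq\gamma+\chi(\phi-\gamma)$, which gives (2). Finally, (3) follows from \eqref{eq:lip}.
\end{proof}

\begin{cor}\label{cor:comp}
Under regularity, $\PSH(\tX,\gamma)/\R$ is compact for locally uniform convergence, hence also for pointwise convergence.
\end{cor}

\begin{proof}
Take an increasing sequence of cut-offs $\chi_k$ for compact sets exhausting $\tX$. If $\phi\leq\gamma$ is $\PC$, then $\phi^{\chi_k}$ decreases to $\phi$, so $\phi\in\PSH(\tX,\gamma)$ by Remark \ref{rem:decr}. Therefore $\PSH(\tX,\gamma)/\R$ is the image of the compact set of Proposition \ref{prop:comp}.
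\end{proof}

\section{The polyhedral Monge--Amp\`ere operator and its energy}

From now on $\gamma$ is also positive at infinity. Weak convergence of measures means convergence against all bounded continuous functions on $\tX$.

\subsection{Piecewise affine functions}
For $f_1,\dots,f_d\in\PA(\tX)$, let $\MA(f_1,\dots,f_d)$ be the zero-cycle $f_1\cdots f_d\cdot[\tX]$, viewed as an atomic measure. It is symmetric, multilinear and local in the $f_i$. By \eqref{eq:pos} it is positive if they are all $\PAPC$.

Let $c$ be a $1$-cycle and $u,v\in\PA_b(\tX)$, all defined on one structure. Since $v$ is constant on unbounded edges, grouping the terms of \eqref{eq:product} by edges gives
\begin{equation}\label{eq:parts}
\int u\,(v\cdot c)=-\sum_{e=[a,b]}\frac{c(e)}{\lambda(e)}\big(u(b)-u(a)\big)\big(v(b)-v(a)\big),
\end{equation}
where $e$ runs over the bounded edges and $\lambda(e)$ is the lattice length. This expression is symmetric in $u$ and $v$, and is non-positive if $u=v$ and $c\geq0$. It vanishes for $u=1$, so the mass of $\MA(f_1,\dots,f_d)$ does not change when bounded functions are added to the $f_i$. On $\cH^d$ this mass is thus a constant $V=\deg(\gamma)$.

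\subsection{Regularizable functions}

\begin{theorem}\label{thm:MA}
The operator $\MA$ has a unique extension from $\cH^d$ to $\PCreg(\tX,\gamma)^d$ that takes uniform convergence to weak convergence. Its values are positive Radon measures of mass $V$ on $\tX$.
\end{theorem}

\begin{proof}
Let $v=a-b\in\cD$, where $a$ and $b$ are $\PAPC$, and let $C$ be the mass of $\MA(a+b,\gamma,\dots,\gamma)$. For $\phi_i,\psi_i\in\cH$ we have
\begin{equation}\label{eq:CLN}
\Big|\int v\,\MA(\phi_1,\dots,\phi_d)-\int v\,\MA(\psi_1,\dots,\psi_d)\Big|\leq C\sum_i\|\phi_i-\psi_i\|.
\end{equation}
To see this, change one argument at a time, and let $c\geq0$ be the product of the other $d-1$ arguments with $[\tX]$. By \eqref{eq:parts} the integral changes by $\int(\phi_i-\psi_i)(a\cdot c-b\cdot c)$. The measures $a\cdot c$ and $b\cdot c$ are positive and their masses add up to $C$, which proves \eqref{eq:CLN}.

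For rational $R$, take $v=\min(\gamma,R)=(\gamma+R)-\max(\gamma,R)$. Both terms lie in $\cH$, so $C=2V$. Taking $\psi_i=\gamma$ and letting $R\to\infty$, we get
\begin{equation}\label{eq:tight}
\int\gamma\,\MA(\phi_1,\dots,\phi_d)\leq\int\gamma\,\MA(\gamma)+2V\sum_i\|\phi_i-\gamma\|.
\end{equation}

Now consider a uniformly convergent sequence in $\cH^d$. As $\gamma\to+\infty$ at infinity, its measures are tight by \eqref{eq:tight}, hence weakly relatively compact by Prokhorov's theorem. By \eqref{eq:CLN} and Lemma \ref{lem:dense} they have only one cluster point, which depends only on the limit of the sequence. This defines the extension. Inequality \eqref{eq:CLN}, and with it \eqref{eq:tight}, passes to $\PCreg(\tX,\gamma)^d$, so the same argument proves continuity. Uniqueness holds because $\cH$ is dense.
\end{proof}

\begin{rem}
The extension is also continuous along decreasing sequences, as in \cite[Theorem 1.2]{BMP}. Indeed, let $\phi_j\downarrow\phi$ in $\PCreg(\tX,\gamma)$, and pick $h\in\cH$ with $\|h-\phi\|\leq\eps$. Dini's lemma and \eqref{eq:sup}, with $h$ in place of $\gamma$, give $\phi_j\leq h+2\eps\leq\phi+3\eps$ for large $j$. So the convergence is uniform. In \cite{BMP} the operator is extended further to $\PSH(\tX,\gamma)$; we do not need this, since all maximizers turn out to be regularizable.
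\end{rem}

\subsection{Energy}\label{sec:energy}
The \emph{energy} of $\phi\in\PCreg(\tX,\gamma)$ is
\[
E(\phi)=\frac1{d+1}\sum_{j=0}^d\int(\phi-\gamma)\,\MA(\underbrace{\phi,\dots,\phi}_{j},\gamma,\dots,\gamma).
\]
By Theorem \ref{thm:MA}, $E$ is continuous for uniform convergence and $E(\phi+c)=E(\phi)+cV$ for $c\in\R$.

\begin{prop}\label{prop:energy}
For $\phi,\psi\in\PCreg(\tX,\gamma)$ we have $E(\psi)-E(\phi)\geq\int(\psi-\phi)\,\MA(\psi)$. In particular, $E$ is non-decreasing.
\end{prop}

\begin{proof}
By continuity we may assume $\phi,\psi\in\cH$. By \eqref{eq:parts}, the multilinear forms $B_k(u_0,\dots,u_k)=\int u_0\,\MA(u_1,\dots,u_k,\gamma,\dots,\gamma)$ on $\PA_b(\tX)$ are symmetric. Expanding the definition of $E$ and using $\sum_{j\leq d}\binom jk=\frac{d+1}{k+1}\binom dk$, we find
\[
E(\gamma+u)=\sum_{k=0}^d\binom dk\frac{B_k(u,\dots,u)}{k+1}\qquad\text{for }\gamma+u\in\cH .
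\]
Put $v=\psi-\phi$ and $\phi_t=\phi+tv$ for $t\in[0,1]\cap\Q$. Then $e(t)=E(\phi_t)$ is a polynomial, with
\[
e'(t)=\int v\,\MA(\phi_t),\qquad e''(t)=d\int v\,\MA(v,\phi_t,\dots,\phi_t).
\]
By \eqref{eq:parts}, $e''\leq0$ on $[0,1]$. Hence $e(1)-e(0)\geq e'(1)$.
\end{proof}

For $\phi\in\PSH(\tX,\gamma)$ one sets $E(\phi)=\inf\{E(h):h\in\cH,\ h\geq\phi\}\in\R\cup\{-\infty\}$. By monotonicity and continuity, this agrees with the previous definition on $\PCreg(\tX,\gamma)$. The extension is non-decreasing and satisfies $E(\phi+c)=E(\phi)+cV$, first for rational $c$ and then for real $c$ by monotonicity. We use nothing else about it.

\section{Solution of the polyhedral Monge--Amp\`ere equation}

\begin{defi}[{\cite[\S6.2]{BMP}}]\label{def:ortho}
A pair $(\tX,\gamma)$ with the regularity property has the \emph{orthogonality property} if
\[
\int\big(P_\gamma(u)-\gamma-u\big)\,\MA(P_\gamma(u))=0\qquad\text{for every }u\in\PA_b(\tX).
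\]
\end{defi}

Let $\mu$ be a positive Radon measure of mass $V$ with compact support $K\subset\tX$. The functional $F_\mu(\phi)=E(\phi)-\int\phi\,\mu$ on $\PSH(\tX,\gamma)$ is invariant under adding constants. Since $E$ is non-decreasing,
\begin{equation}\label{eq:mono}
F_\mu(\psi)\geq F_\mu(\phi)\quad\text{whenever $\psi\geq\phi$ with equality on $K$.}
\end{equation}

\begin{theorem}\label{thm:main}
Let $(\tX,\gamma)$ satisfy regularity and orthogonality. Then $F_\mu$ has a maximizer. Every maximizer $\phi$ belongs to $\PCreg(\tX,\gamma)$ and satisfies $\MA(\phi)=\mu$.
\end{theorem}

\begin{proof}
Fix a cut-off $\chi$ for $K$.

\smallskip
\textbf{Step 1:} \emph{a maximizer exists.}
Take a maximizing sequence $(\phi_j)$ with $\sup(\phi_j-\gamma)=0$. By Proposition \ref{prop:comp}, we may assume that it converges locally uniformly to a $\PC$ function $\phi\leq\gamma$. By Lemma \ref{lem:cut}, $\phi_j^\chi\to\phi^\chi$ uniformly in $\PCreg(\tX,\gamma)$. With \eqref{eq:mono} we get
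\[
F_\mu(\phi_j)\leq F_\mu(\phi_j^\chi)\longrightarrow F_\mu(\phi^\chi),
\]
so $\phi^\chi$ is a maximizer.

\smallskip
\textbf{Step 2:} \emph{a regularizable maximizer $\phi$ solves the equation.}
Let $v\in\PA_b(\tX)$. For rational $t>0$, choose $h_t\in\cH$ with $\|h_t-\phi\|\leq t^2$, and put $\psi_t=P_\gamma(h_t-\gamma+tv)\in\PCreg(\tX,\gamma)$. Since $\phi=P_\gamma(\phi-\gamma)$, \eqref{eq:lip} shows that $\psi_t\to\phi$ uniformly as $t\to0$. We have $\psi_t\leq h_t+tv$ everywhere, with equality $\MA(\psi_t)$-almost everywhere by orthogonality. Proposition \ref{prop:energy} now gives
\begin{align*}
0\geq F_\mu(\psi_t)-F_\mu(\phi)&\geq\int(\psi_t-\phi)\,\MA(\psi_t)-\int(\psi_t-\phi)\,\mu\\
&\geq t\Big(\int v\,\MA(\psi_t)-\int v\,\mu\Big)-2Vt^2 .
\end{align*}
Divide by $t$ and let $t\to0$. By Theorem \ref{thm:MA}, $\int v\,\MA(\phi)\leq\int v\,\mu$. The same holds for $-v$, so $\MA(\phi)=\mu$ by Lemma \ref{lem:dense}.

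\smallskip
\textbf{Step 3:} \emph{every maximizer $\phi$ is regularizable.}
We may assume $\phi\leq\gamma$, and we show that $\phi=\phi^\chi$. Otherwise, by continuity, $\phi(p)<\phi^\chi(p)$ at a rational point $p$, and $p\notin K$. We construct a regularizable maximizer whose Monge--Amp\`ere measure has an atom at $p$.

Choose $h\in\cH$ with $h\leq\phi^\chi$ and $h(p)>\phi(p)$. Lemma \ref{lem:strict} gives a $\PAPC$ function $f$ with $\MA(f)(\{p\})>0$. As $\gamma$ is positive at infinity, we can arrange $f\leq h$ by multiplying $f$ by a small positive rational and subtracting a constant. Put $w=(1-s)h+sf$, with $s>0$ rational and small. Then $w$ is $\PAPC$, and
\[
w\leq h\leq\phi^\chi,\qquad w(p)>\phi(p),\qquad\MA(w)(\{p\})\geq s^d\,\MA(f)(\{p\})>0 .
\]
Let $\chi'$ be a cut-off for $K\cup\{p\}$, and put $\psi=\max(\phi^{\chi'},w)$. Take $h_j\in\cH$ converging uniformly to $\phi^{\chi'}$. The functions $\max(h_j,w)$ lie in $\cH$ and converge uniformly to $\psi$, so $\psi$ is regularizable. For large $j$ they equal $w$ near $p$, because $\phi^{\chi'}(p)=\phi(p)<w(p)$. Since $\{p\}$ is closed, weak convergence yields
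\[
\MA(\psi)(\{p\})\geq\MA(w)(\{p\})>0 .
\]
On the other hand $\psi\geq\phi$, with equality on $K$, where $w\leq\phi^\chi=\phi=\phi^{\chi'}$. So $\psi$ is a maximizer by \eqref{eq:mono}, and $\MA(\psi)=\mu$ by Step 2. This contradicts $p\notin K$.
\end{proof}

\begin{rem}\label{rem:disconnected}
Suppose that $\tX$ has several connected components $\tX_i$. A Monge--Amp\`ere measure gives $\tX_i$ mass at most $\deg(\gamma|_{\tX_i})$. So a solution can exist only if $\mu(\tX_i)=\deg(\gamma|_{\tX_i})$ for all $i$. Under this condition Theorem \ref{thm:main} remains true, because the function spaces, the envelopes, the two hypotheses and $F_\mu$ all split over the components.
\end{rem}

\section{A counterexample to compactness without regularity}\label{sec:example}

We show that the regularity property cannot be dropped from Corollary \ref{cor:comp}. The space below forces convex functions to be invariant, at infinity, under an irrational rotation of a disc.

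Let $\zeta=(3+4i)/5$. It has modulus one and is not a root of unity, since the only roots of unity in $\Q(i)$ are $\pm1,\pm i$. Index the coordinates of $\R^4$ by $k\in\Z/4$, and put
\[
A_k=\{x_{k+2}=0\},\qquad\pi_k\colon A_k\to\CC,\quad\pi_k(x)=\zeta^{-1}x_{k-1}+x_k+\zeta x_{k+1}.
\]
On the plane $A_k\cap A_{k+1}$, the map $\pi_k$ is bijective and $\pi_{k+1}=\zeta^{-1}\pi_k$. The quadratic form
\[
q(x)=\sum_kx_k^2+\frac65\sum_kx_kx_{k+1}-\frac{14}{25}(x_1x_3+x_2x_4)
\]
restricts to $|\pi_k|^2$ on each $A_k$. The curve $\Gamma=\{(a,b)\in\R^2:|b|=\max(|a|-1,0)\}$ is balanced, with weight $2$ on its bounded edge and weight $1$ on its four rays. Let
\[
X_k=\big\{z=(x,y,t)\in A_k\times\R^2\times\R:\ (\re\pi_k(x),y_1)\in\Gamma,\ (\im\pi_k(x),y_2)\in\Gamma\big\}.
\]
Each $X_k$ is the image of $\Gamma\times\Gamma\times\R^2$ under an injective rational linear map, so it is balanced and connected. Adding the four cycles makes $\tX=\bigcup_kX_k\subset\R^7$ a balanced polyhedral space. It is connected, as each $X_k$ contains $0$. On $\tX$ put
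\[
\gamma=\max\big(|x_1|,\dots,|x_4|,\ |y_1|+|y_2|+|t|\big),\qquad g=\sqrt{q(x)}+t,\qquad\phi=\max(\gamma,g).
\]
The function $\gamma$ is the restriction of a polyhedral norm, so it is $\PAPC$ and positive at infinity. The definition of $\Gamma$ gives $g\leq\gamma+2$.

\begin{prop}
The function $\phi$ is a pointwise limit of functions in $\cH$, but does not belong to $\PSH(\tX,\gamma)$. Hence $\PSH(\tX,\gamma)/\R$ is not compact, and $(\tX,\gamma)$ does not have the regularity property.
\end{prop}

\begin{proof}
We first show that $\phi\notin\PSH(\tX,\gamma)$. Let $D_k=\{x\in A_k:|\re\pi_k(x)|\leq1,\ |\im\pi_k(x)|\leq1\}$ and $h\in\cH$. On the polyhedron $D_k\times\{0\}\times\R\subset\tX$, the function $h$ is convex by \eqref{eq:local}, so it is a maximum of finitely many affine functions. Their largest slope in $t$ is $1$, because $\gamma(x,0,t)=t$ for large $t$. Therefore
\[
h^\infty(x)=\inf_t\big(h(x,0,t)-t\big)=\lim_{t\to+\infty}\big(h(x,0,t)-t\big)
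\]
is convex and piecewise affine on $D_k$, and is bounded by $\|h-\gamma\|$. It is thus constant on the fibres of $\pi_k$, which are lines. Write $h^\infty=H_k\circ\pi_k$ on $D_k$. Comparing on $A_k\cap A_{k+1}$ gives $H_k(\xi)=H_{k+1}(\zeta^{-1}\xi)$ for $|\xi|\leq1$, and so $H_1(\xi)=H_1(\zeta^{-4}\xi)$. Hence $H_1$ is radial on the unit disc. Being piecewise affine, it is constant there. If a sequence $h_j\in\cH$ decreased to $\phi$, then
\[
\inf_jh_j^\infty(x)=\inf_t\big(\phi(x,0,t)-t\big)=|\pi_1(x)|
\]
would be constant on $\{x\in A_1:|\pi_1(x)|\leq1\}$, which is absurd.

To approximate $\phi$, we glue affine functions in the manner of Richberg \cite{Ric}. For small $\delta>0$ let
\[
g_\delta=(1-\delta)\big(\sqrt{q(x)+\delta^2}+t\big)+\delta^2\sqrt{1+|z|^2}.
\]
This function is smooth near $\tX$ in $\R^7$ and strictly convex on each $A_k\times\R^3$. On $\tX$ we have $g_\delta-\gamma\leq4-\delta\gamma+\delta^2|z|$, so $L=\{z\in\tX:g_\delta(z)\geq\gamma(z)\}$ is compact. For $p\in L$, let $U_p$ be an open ball of $\tX$ around $p$ whose closure meets only those $X_k$ that contain $p$. The tangent affine function of $g_\delta$ at $p$ is strictly below $g_\delta$ on $\overline{U_p}\setminus\{p\}$. Raising and perturbing it slightly, we get a rational affine function $\ell_p$ with
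\[
\ell_p(p)>g_\delta(p),\qquad\ell_p<g_\delta\ \text{ on }\partial U_p,\qquad\ell_p<g_\delta+\delta\ \text{ on }U_p.
\]
Cover $L$ by finitely many of the open sets $V_p=U_p\cap\{\ell_p>g_\delta\}$. Let $h_\delta(z)$ be the maximum of $\gamma(z)$ and of the values $\ell_p(z)$ for those sets of the cover that contain $z$. Then $g_\delta<h_\delta$ and $\gamma\leq h_\delta\leq\max(\gamma,g_\delta+\delta)$, so $h_\delta\to\phi$ pointwise as $\delta\to0$.

If $z\in\partial V_p$, then $\ell_p(z)=g_\delta(z)<h_\delta(z)$. Hence, near any given point $z$, the function $h_\delta$ is the maximum of $\gamma$ and of the fixed family of $\ell_p$ with $z\in V_p$. It equals $\gamma$ outside a compact set. So it is piecewise affine, and it lies in $\cH$ by \eqref{eq:local}.

Thus $\PSH(\tX,\gamma)/\R$ is not closed in the Hausdorff space $\R^{\tX}/\R$, so it is not compact. Regularity fails by Corollary \ref{cor:comp}.
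\end{proof}

\end{document}
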